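\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\id}{\mathrm{id}}

\title{On Strong Amalgamation and Superamalgamation in Varieties of Cylindric Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S\'agi and Shelah stated that for each finite $n\geq 3$ a certain finitely
axiomatizable variety $U_n$ of $n$-dimensional representable cylindric algebras
has the Strong Amalgamation Property and lacks the Superamalgamation Property.
A short direct argument shows that this statement is false: $U_n$ does not have
strong amalgamation. No other variety can take its place, for we prove that the
two properties are equivalent for all varieties of representable cylindric
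algebras of finite dimension $n\geq 2$. The existence statement does hold with
ordinary amalgamation in place of strong amalgamation, and we give a simple
example.

\medskip\noindent
{\em AMS Classification:} 03C40, 03G15.\\
{\em Keywords:} Strong Amalgamation, Superamalgamation, Representable Cylindric
Algebras, Ramsey's Theorem.
\end{abstract}

\section{Introduction}\label{intro}

Interpolation theorems for a logic are often studied through amalgamation in an
associated class of algebras. Under suitable hypotheses on the logic, weak
interpolation matches the Amalgamation Property ($AP$) and strong interpolation
matches the Superamalgamation Property ($SUPAP$), see \cite{ans}. The Strong
Amalgamation Property ($SAP$) lies between these two. For first order logic with
$n$ variables the associated class is the variety $RCA_n$ of representable
cylindric algebras.

In answer to a question of Pigozzi \cite{pigo}, S\'agi and Shelah \cite{ss}
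defined a finitely axiomatizable variety $U_n\subseteq RCA_n$. Their main
theorem, Theorem 5.3 of \cite{ss}, says that (1) $U_n$ has $SAP$ and (2) $U_n$
does not have $SUPAP$ if $3\leq n<\omega$. We cannot give a simpler proof of this
theorem, because {\em its part (1) is false}. We prove instead the following, for
every finite $n\geq 2$.
\begin{itemize}
\item $U_n$ does not have $SAP$ (Theorem \ref{false}). The proof takes a few lines
and also yields part (2).
\item Every subvariety of $RCA_n$ with $SAP$ has $SUPAP$ (Theorem \ref{main}). This
is our main result. It shows that the example cannot be repaired, and that
Pigozzi's question, for subvarieties of $RCA_n$, has the opposite answer to the
one given in \cite{ss}.
\item Some finitely axiomatizable subvariety of $RCA_n$ has $AP$ but not $SUPAP$
(Theorem \ref{example}). So the algebraic forms of weak and strong interpolation
can still be told apart inside $RCA_n$.
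\end{itemize}
Infinite dimensions and non-representable algebras are not considered here.

Let us recall the related work. Comer \cite{comer} showed that $RCA_n$ itself fails
$AP$, and Maksimova \cite{maksi} found a variety of modal algebras with $SAP$ but
without $SUPAP$. Our use of automorphisms of a finite algebra follows the idea of
Comer's Galois theory \cite{galois}. The algebras $M[X]$ below are instances of
the classical method of splitting an atom (see \cite{HMT}), and reducing
amalgamation to simple algebras is a standard device (compare \cite{fm}). The
relation that refutes $SAP$ for $U_n$ already occurs in \cite{ss}, where its
negation is used against strong interpolation.

We know of no earlier correction of \cite{ss}. Two notes of Sayed Ahmed, both
accepting its main theorem, contain statements near to ours. In \cite{sa1} the
strong amalgamation base and the superamalgamation base of the whole class
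$RCA_\alpha$ are stated to coincide; this does not address subvarieties. A
corollary in \cite{sa2} infers $SUPAP$ from $SAP$ and surjectivity of
epimorphisms for simple algebras. Its proof assumes that $SAP$ and surjectivity
of epimorphisms together give $SUPAP$, which is the very point at issue, since
$SAP$ makes epimorphisms surjective. We use neither statement.

Section \ref{un} treats $U_n$ and is independent of the later sections. Section
\ref{rel} collects elementary facts about set algebras. In Section \ref{inf} we
use Ramsey's Theorem to describe the infinite set algebras in a variety with
$SAP$. Section \ref{cons} contains the example and the main theorem.

We close the introduction with notation and conventions. Throughout,
$2\leq n<\omega$, and $n=\{0,\dots,n-1\}$. A {\em set algebra} with base
$U\neq\emptyset$ is a Boolean algebra of subsets of ${}^nU$ which contains the
diagonals $d_{ij}=\{s:s_i=s_j\}$ and is closed under the cylindrifications $c_i$
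(existential quantification of the $i$th coordinate). Up to isomorphism, $RCA_n$
consists of the subalgebras of products of set algebras. It is a variety, and its
simple members are exactly the isomorphic copies of set algebras \cite{HMT}. Put
$c=c_0\cdots c_{n-1}$. A nontrivial member of $RCA_n$ is simple iff $cx=1$ for all
$x\neq0$. The letter $V$ always denotes a subvariety of $RCA_n$.

A {\em span} $A_0\subseteq A_1,A_2$ is a pair of algebras with a common subalgebra.
An {\em amalgam} of it is an algebra $C$ with embeddings $f:A_1\to C$ and
$g:A_2\to C$ that agree on $A_0$. The amalgam is {\em strong} if
$f[A_1]\cap g[A_2]=f[A_0]$. Call $a\in A_1$ and $b\in A_2$ {\em separated} if
$a\leq e$ and $b\leq -e$ for some $e\in A_0$. The amalgam is a {\em superamalgam} if
$f(a)\cdot g(b)=0$ holds only for separated $a,b$. Taking complements turns this
into the usual condition that every inequality between an $f(a)$ and a $g(b)$ has
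an interpolant in $A_0$. In particular, superamalgams are strong. A variety has
$AP$, $SAP$ or $SUPAP$ if each of its spans has, in the variety, an amalgam, a
strong amalgam or a superamalgam, respectively.

\section{The Variety $U_n$}\label{un}

We first recall Definitions 2.2, 2.3 and 5.1 of \cite{ss}. Here ``definable''
means definable without parameters by a formula in $n$ variables, and
$Cs_n(\mathcal A)$ is the set algebra of definable $n$-ary relations of a structure
$\mathcal A$.

\begin{definition}\label{undef}
A $U$-structure is a relational structure with a distinguished subset, its core,
such that the core and its complement have at least $n$ elements each, and every
permutation preserving the core is an automorphism. The core need not have a name
in the vocabulary.

A $U$-structure is strong if the following holds in each reduct in which the core
is not definable: whenever $R$ is a definable set of injective $m$-tuples and
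$i<j<m\leq n$, the injective $m$-tuples satisfying
$\exists v_iR\wedge\exists v_jR$ are exactly those in $R$.

$U_n$ is the class of algebras embeddable in a product of algebras
$Cs_n(\mathcal A)$, where the $\mathcal A$ are strong $U$-structures.
\end{definition}

\begin{theorem}\label{false}
$U_n$ does not have $SAP$. Hence it does not have $SUPAP$.
\end{theorem}

\begin{proof}
Let $P$ be an infinite, co-infinite subset of a countable set $U$. Then
$\langle U,P\rangle$ is a strong $U$-structure with core $P$: the only reduct in
which $P$ is not definable is the pure set, and there a definable set of injective
$m$-tuples contains all of them or none. So $B=Cs_n(\langle U,P\rangle)$ and its
least subalgebra $M$ belong to $U_n$. Put
\[
p=\{s:s_0\in P\},\qquad
E=\bigl(p\leftrightarrow c_0(d_{01}\cap p)\bigr)
 =\{s: s_0\in P\Leftrightarrow s_1\in P\}.
\]
The elements of $M$ are invariant under all permutations of $U$, so
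$E\in B\setminus M$.

Let $\mathcal A$ be any $U$-structure, with core $Q$, and let
$h:B\to Cs_n(\mathcal A)$ be a homomorphism. We have $c_ip=p$ for $i>0$ and
$c_0p=c_0(-p)=1$. Therefore $h(p)=\{s:s_0\in X\}$ for a non-empty proper subset $X$
of the universe. Being definable, $X$ is invariant under the permutations
preserving $Q$, so $X$ is $Q$ or its complement. In both cases
\[
h(E)=\{s:s_0\in Q\Leftrightarrow s_1\in Q\},
\]
which does not depend on $h$. Applying this in each coordinate of a product, we
get $f(E)=g(E)$ for any two homomorphisms $f,g$ from $B$ into the same member of
$U_n$. Hence the span $M\subseteq B,B$ has no strong amalgam in $U_n$.
\end{proof}

This also shows what goes wrong in \cite{ss}. There $SAP$ is inferred, through
general transfer theorems, from interpolation and definability theorems for the
logic of strong $U$-structures. But that logic does not see all the set algebras
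in $U_n$. The subalgebra of $B$ generated by $E$ belongs to $U_n$ and comes from no
strong $U$-structure. Indeed, it has no nontrivial unary relation, since the two
classes of $E$ can be interchanged, and the set of injective pairs in $E$ violates
the condition in Definition \ref{undef}. Our objection is to this passage from
logic to algebra. We make no claim against the theorems of \cite{ss} on the logic
itself.

\section{Relations in Set Algebras}\label{rel}

We shall use $AP$ and $SAP$ in the following form.

\begin{lemma}\label{simple}
(1) If $V$ has $AP$, then every span of simple members of $V$ has an amalgam which
is a set algebra in $V$.

(2) If $V$ has $SAP$, $A\subseteq B$ are simple members of $V$ and
$e\in B\setminus A$, then there are a set algebra $C\in V$ and embeddings
$f,g:B\to C$ which agree on $A$ and satisfy $f(e)\neq g(e)$.
\end{lemma}

\begin{proof}
Any two distinct elements of a member of $V$ remain distinct under some
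homomorphism onto a set algebra in $V$. For (1) apply this to $0$ and $1$ in an
amalgam, and for (2) to the two images of $e$ in a strong amalgam of
$A\subseteq B,B$. The composite maps are injective because their domains are
simple.
\end{proof}

In the rest of this section $B$ is a set algebra with an infinite base $U$. Let
$U^{*m}$ be the set of injective $m$-tuples from $U$. The {\em $i$th face}
$\partial_is$ of a tuple $s$ is obtained by deleting the entry $s_i$. For
$R\subseteq U^{*m}$ and an injection $\pi:m\to n$ let
$R^\pi=\{s\in{}^nU:s\circ\pi\in R\}$.

\begin{definition}
For $m\leq n$ let $\Rel_m(B)$ be the Boolean algebra of those $R\subseteq U^{*m}$
for which $R^{\id}\in B$. For $m\geq1$ we call $R$ full if
$\partial_i[R]=U^{*(m-1)}$ for every $i<m$.
\end{definition}

Note that $|\Rel_0(B)|=2$. The sets $R^{\id}$ with $R\in\Rel_m(B)$ are exactly the
$x\in B$ such that $x\cap d_{ij}=\emptyset$ for $i<j<m$ and $c_ix=x$ for
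$m\leq i<n$. So an embedding $f:B\to C$ of set algebras induces a Boolean embedding
$\Rel_m(B)\to\Rel_m(C)$, which we also denote by $f$.

\begin{lemma}\label{faces}
Let $m<n$ and let $f:B\to C$ be an embedding of set algebras with infinite bases.

(1) For $R\subseteq U^{*m}$ and any injection $\pi:m\to n$, we have
$R\in\Rel_m(B)$ iff $R^\pi\in B$. In that case $f(R^\pi)=f(R)^\pi$.

(2) A subset of $U^{*(m+1)}$ defined by a Boolean combination of conditions
$\partial_is\in R$, with $R\in\Rel_m(B)$, belongs to $\Rel_{m+1}(B)$. Its image
under $f$ is defined by the same combination of the conditions
$\partial_is\in f(R)$.

(3) If $|\Rel_m(B)|=2$, then every non-empty $R\in\Rel_{m+1}(B)$ is full.
\end{lemma}

\begin{proof}
If injections $\pi,\pi'$ differ at just one place, where their values are $i$ and
$j$, then $R^{\pi'}=c_i(d_{ij}\cap R^\pi)$. Any two injections $m\to n$ are linked
by a sequence of such changes, because $m<n$ and a value that is needed can first
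be freed by means of an unused one. This gives (1), and (2) follows. For (3), let
$\pi$ enumerate $(m+1)\setminus\{i\}$ increasingly. Then
$(\partial_i[R])^\pi=c_i(R^{\id})\in B$. So $\partial_i[R]$ is a non-empty member of
$\Rel_m(B)$, and hence equals $U^{*m}$.
\end{proof}

The least subalgebra $M$ of $B$ consists of the sets invariant under all
permutations of $U$. Its atoms are the sets
$D_\varepsilon=\{s:(\forall i,j)(s_i=s_j\Leftrightarrow i\,\varepsilon\,j)\}$, where
$\varepsilon$ is an equivalence relation on $n$. It is finite, and up to
isomorphism it does not depend on the infinite set $U$. We now split its atom
$D=U^{*n}$.

\begin{definition}
For a nontrivial Boolean algebra $X$, let $M[X]$ consist of the pairs $(y,x)$ with
$y\in M$, $y\cap D=\emptyset$ and $x\in X$. The Boolean operations act
coordinatewise. Regard $M$ as a subset of $M[X]$ by identifying $y$ with $(y,0)$
and $y\cup D$ with $(y,1)$. The diagonals are those of $M$, and
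\[
c_i(y,0)=c_iy,\qquad c_i(y,x)=c_i(y\cup D)\quad\text{for }x\neq0,
\]
where the right-hand sides are computed in $M$.
\end{definition}

A Boolean embedding $X\to Y$ induces an embedding $M[X]\to M[Y]$. Every subalgebra
of $M[X]$ contains $M$, and so equals $M[X']$ for a subalgebra $X'$ of $X$.

\begin{lemma}\label{split}
(1) If $X$ is a subalgebra of $\Rel_n(B)$ whose non-empty members are full, then
$(y,x)\mapsto y\cup x$ embeds $M[X]$ into $B$.

(2) If $|\Rel_m(B)|=2$ for all $m<n$, then $B\cong M[\Rel_n(B)]$.
\end{lemma}

\begin{proof}
A full $x\subseteq D$ satisfies $c_ix=c_iD$ for all $i$, which gives (1). In (2),
Lemma \ref{faces}(3) lets us apply (1) to $X=\Rel_n(B)$. The embedding is onto
provided each $D_\varepsilon\neq D$ is an atom of $B$. Let $x\in B$,
$x\subseteq D_\varepsilon$, and let $\pi:m\to n$ list representatives of the $m<n$
classes of $\varepsilon$. Cylindrifying $x$ in all the other coordinates gives
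$R^\pi$, where $R=\{s\circ\pi:s\in x\}$. By Lemma \ref{faces}(1), $R$ is
$\emptyset$ or $U^{*m}$. So $x$ is $\emptyset$ or $D_\varepsilon$.
\end{proof}

\section{Infinite Set Algebras}\label{inf}

We show that, under $SAP$, an infinite set algebra has no nontrivial relations of
arity below $n$. At the least arity where such relations occur, $AP$ will bound
their number, and then the argument of Theorem \ref{false} will apply. Note that
an infinite set algebra has an infinite base.

\begin{definition}
Let $B$ be a set algebra with infinite base $U$. A $q$-colouring of arity $k$ in $B$
is a map from $U^{*k}$ to a set of $q$ colours such that the preimage of each colour
is a full member of $\Rel_k(B)$.
\end{definition}

\begin{lemma}\label{step}
Let $1\leq k<n$ and let $\chi$ be a $2kq$-colouring of arity $k$ in $B$. Then $B$ has
a $q$-colouring $\chi':U^{*(k+1)}\to\mathbb Z_q$ such that $\chi'(s)=0$ whenever all
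faces of $s$ have the same $\chi$-colour.
\end{lemma}

\begin{proof}
Write the colours as triples,
\[
\chi(t)=(p(t),v(t),w(t))\in\{1,\dots,k\}\times\mathbb Z_q\times\{0,1\}.
\]
We let the $0$th face of a tuple point to the face with which it is compared:
\[
\chi'(s)=v(\partial_0s)-v(\partial_js),\qquad\text{where }j=p(\partial_0s).
\]
This is $0$ if all faces have the same colour. The colour classes of $\chi'$ lie in
$\Rel_{k+1}(B)$ by Lemma \ref{faces}(2). It remains to show that they are full.

First we observe that, given $t\in U^{*k}$ and distinct $i,j\leq k$, there is
$s\in U^{*(k+1)}$ with $\partial_is=t$ and with any prescribed values of
$p(\partial_js)$ and $v(\partial_js)$. Indeed, only the entry $s_i$ has to be
chosen. By fullness it can be chosen so that $\partial_js$ is injective and has any
given colour. The two values of $w$ give two different choices of $s_i$. One of
them differs from $s_j$, and makes $s$ injective.

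Now let $t\in U^{*k}$, $i\leq k$ and $r\in\mathbb Z_q$. If $i\neq0$, prescribe
$p(\partial_0s)=i$ and $v(\partial_0s)=v(t)+r$. If $i=0$, put $j=p(t)$ and prescribe
$v(\partial_js)=v(t)-r$. In both cases we obtain $s$ with $\partial_is=t$ and
$\chi'(s)=r$.
\end{proof}

\begin{lemma}\label{ramsey}
Suppose $V$ has $AP$. Let $1\leq m<n$ and $q=2\prod_{k=m}^{n-1}(2k)$. Then no
infinite set algebra in $V$ has a $q$-colouring of arity $m$.
\end{lemma}

\begin{proof}
Suppose $B$ has one, and apply Lemma \ref{step} for $k=m,\dots,n-1$. The last step
starts from a colouring $\chi$ of arity $n-1$ and yields a partition of $D$ into
two full sets $Z_0,Z_1\in B$, where $Z_0$ contains every $s\in D$ whose faces all
have the same $\chi$-colour.

By Lemma \ref{split}(1), applied to $X=\{\emptyset,Z_0,Z_1,D\}$, some subalgebra of
$B$ has an automorphism interchanging $Z_0$ and $Z_1$. Amalgamate two copies of $B$
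along this automorphism. Lemma \ref{simple}(1) gives a set algebra $C$ and
embeddings $f,g:B\to C$ with
\[
f(Z_0)=g(Z_1).
\]
Since $B$ is infinite, so is the base $U'$ of $C$. The images under $f$ and $g$ of
the colour classes of $\chi$ define two finite colourings $\chi_f,\chi_g$ of the
injective $(n-1)$-tuples from $U'$. Order $U'$ linearly and colour each increasing
$(n-1)$-tuple $t$ by the pair $(\chi_f(t),\chi_g(t))$. By Ramsey's Theorem there is
an increasing $n$-tuple $s$ all of whose faces get the same pair. By Lemma
\ref{faces}(2),
\[
s\in f(Z_0)\cap g(Z_0)=g(Z_1\cap Z_0)=\emptyset,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{structure}
If $V$ has $SAP$, then every infinite set algebra in $V$ is isomorphic to $M[X]$ for
some Boolean algebra $X$.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{split}(2) there is a least $m<n$ such that
$|\Rel_m(B)|>2$ for some infinite set algebra $B\in V$. Then $m\geq1$. For every
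infinite set algebra $C\in V$ the non-empty members of $\Rel_m(C)$ are full, by
Lemma \ref{faces}(3). So $\Rel_m(C)$ is finite and has fewer than $q$ atoms, with $q$
as in Lemma \ref{ramsey}. Hence we may choose $B$ with $|\Rel_m(B)|$ as large as
possible. Let $U$ be its base and put
\[
E=\{s\in U^{*(m+1)}:\ \partial_0s\text{ and }\partial_1s
\text{ lie in the same atom of }\Rel_m(B)\}.
\]
By Lemma \ref{faces}(2), $E\in\Rel_{m+1}(B)$. Fix $t\in U^{*(m-1)}$ and consider the
infinitely many injective tuples of the form $(u,t)$. Two of them lie in the same
atom, so $E\neq\emptyset$. Every atom is full and therefore contains one of them, so
$E\neq U^{*(m+1)}$. Thus $E$ is not invariant under all permutations of $U$, and
$E^{\id}\notin M$.

Let $f$ embed $B$ into a set algebra $C\in V$. Then $C$ is infinite, so by maximality
$f$ maps $\Rel_m(B)$ onto $\Rel_m(C)$. By Lemma \ref{faces}(2), $f(E)$ is the set of
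injective tuples whose $0$th and $1$st faces lie in the same atom of $\Rel_m(C)$.
This set does not depend on $f$, contrary to Lemma \ref{simple}(2) for
$M\subseteq B$.
\end{proof}

\section{Consequences for Varieties}\label{cons}

The next lemma reduces both remaining theorems to questions about simple algebras.

\begin{lemma}\label{reduce}
Let $A_0\subseteq A_1,A_2$ be a span in $V$, and suppose $a\in A_1$ and $b\in A_2$
are not separated. Then there are a span $A_0'\subseteq A_1',A_2'$ of simple
members of $V$ and surjective homomorphisms $h_j:A_j\to A_j'$ $(j\leq2)$ such that
$h_1,h_2$ extend $h_0$, and $h_1(a),h_2(b)$ are not separated.
\end{lemma}

\begin{proof}
By hypothesis the set $\{e\in A_0:a\leq e\text{ or }b\leq e\}$ extends to an
ultrafilter $u_0$ of $A_0$. Each of $a,b$ meets every member of $u_0$. So $u_0$
extends to ultrafilters $u_1$ of $A_1$ and $u_2$ of $A_2$ with $a\in u_1$ and
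$b\in u_2$. Put $I_j=\{x\in A_j:cx\notin u_j\}$. This is a Boolean ideal, closed
under cylindrifications and disjoint from $u_j$, and $I_j\cap A_0=I_0$. So the
algebras $A_j'=A_j/I_j$ form a span. Let $h_j$ be the quotient maps.

If $x\notin I_j$, then $c(-cx)=-cx\notin u_j$, so $c\,h_j(x)=1$. Hence $A_j'$ is
simple. If $h_0(e)$ separated $h_1(a)$ and $h_2(b)$, then $a\cdot -e\in I_1$ and
$b\cdot e\in I_2$. This would put both $e$ and $-e$ in $u_0$.
\end{proof}

For the example we name a single point of an infinite set.

\begin{definition}
Let $U$ be infinite and $u\in U$. Let $F$ be the finite set algebra of all subsets
of ${}^nU$ invariant under the permutations fixing $u$, and let $W_n$ be the variety
generated by $F$.
\end{definition}

We need two standard results on a finite algebra of finite type that generates a
congruence-distributive variety (see \cite{bs}). By Baker's Theorem the variety is
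finitely axiomatizable; this is also how finite axiomatizability is obtained in
\cite{ss}. By J\'onsson's Lemma its subdirectly irreducible members are homomorphic
images of subalgebras of the generator. Both apply to $F$, which has a Boolean
reduct.

\begin{theorem}\label{example}
(1) $W_n$ is a finitely axiomatizable subvariety of $RCA_n$ with $AP$.

(2) $W_n$ has neither $SAP$ nor $SUPAP$.
\end{theorem}

\begin{proof}
Put $p_i=\{s:s_i=u\}$. The atoms of $F$ are the sets $D_\varepsilon\cap p_i$ and
$D_\varepsilon\setminus\bigcup_ip_i$. Since $p_j=c_i(d_{ij}\cap p_i)$ for $j\neq i$,
each $p_i$ generates $F$.

We claim that $M$ is the only proper subalgebra of $F$. Any $x\in F\setminus M$ cuts
some $D_\varepsilon$ into two non-empty parts. Let $y$ be the part containing the
tuples that avoid $u$. Then $y\cap p_i=\emptyset$ for some $i$, and cylindrifying $y$
in all coordinates but $i$ gives $-p_i$. So $x$ generates $F$, as claimed.

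By J\'onsson's Lemma the simple members of $W_n$ are therefore the copies of $M$ and
$F$. Each has exactly one embedding into $F$. For $M$ this holds because it is
generated by constants. For $F$ it holds because $p_0$ is the only non-empty
$x\in F$ with $c_ix=x$ for $i>0$ and $x\cap c_0(d_{01}\cap x)\subseteq d_{01}$.

(1) Finite axiomatizability is Baker's Theorem. Take a span $A_0\subseteq A_1,A_2$
in $W_n$ and $0\neq a\in A_1$. Then $a$ and $1$ are not separated. Compose the maps of
Lemma \ref{reduce} with the unique embeddings into $F$. We get homomorphisms
$A_1\to F$ and $A_2\to F$ that agree on $A_0$, the first of which does not send $a$
to $0$. Do the same for each nonzero $b\in A_2$. The product of all these pairs of
maps is an amalgam.

(2) The only homomorphism $F\to F$ is the identity, and every member of $W_n$ embeds
in a power of $F$. So any two homomorphisms from $F$ into a member of $W_n$ are
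equal, and $M\subseteq F,F$ has no strong amalgam.
\end{proof}

We finish with the main theorem, which shows that no example of this kind can have
$SAP$.

\begin{theorem}\label{main}
Let $2\leq n<\omega$. A subvariety of $RCA_n$ has $SAP$ if and only if it has
$SUPAP$.
\end{theorem}

\begin{proof}
Superamalgams are strong, so only one direction needs proof. Suppose $V$ has $SAP$
and let $A_0\subseteq A_1,A_2$ be a span in $V$. It suffices to prove the following.
\begin{quote}
$(*)$ If $a\in A_1$ and $b\in A_2$ are not separated, then there are $C\in V$ and
homomorphisms $f:A_1\to C$, $g:A_2\to C$ which agree on $A_0$ and satisfy
$f(a)\cdot g(b)\neq0$.
\end{quote}
Indeed, the product of these maps over all such pairs $a,b$ is then a superamalgam.
Injectivity comes from the pairs $a,1$ and $1,b$ with $a,b\neq0$.

By Lemma \ref{reduce} we may assume in $(*)$ that $A_0,A_1,A_2$ are simple. Let $K$
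be the class of simple members of $V$ that extend $A_0$. By Lemma \ref{simple}(1),
any two members of $K$ embed over $A_0$ into a third.

\medskip
{\em Case 1: the sizes of the members of $K$ have a finite bound.} Choose $B\in K$
of largest size. Every member of $K$ embeds into $B$ over $A_0$, so we may assume
$A_1,A_2\subseteq B$. Let $G$ be the group of automorphisms of $B$ that fix $A_0$
pointwise, and put
\[
e=\sum_{\sigma\in G}\sigma(a).
\]
Then $G$ fixes $e$. If $e\notin A_0$, Lemma \ref{simple}(2) gives embeddings $f,g$ of
$B$ into a simple member of $V$ that agree on $A_0$ and differ at $e$. Both are onto
by the choice of $B$, so $g^{-1}f\in G$ moves $e$, which is impossible. Thus
$a\leq e\in A_0$. As $a,b$ are not separated, $e\cdot b\neq0$. Hence
$\sigma(a)\cdot b\neq0$ for some $\sigma\in G$, and $(*)$ holds with the restriction
of $\sigma$ to $A_1$ and the inclusion of $A_2$ in $B$.

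\medskip
{\em Case 2: there is no such bound.} Simplicity is a first order condition in $V$,
so by compactness $K$ has an infinite member. Amalgamating twice, we may assume
$A_1,A_2\subseteq B$ for an infinite $B\in K$. By Theorem \ref{structure} we may take
$B=M[X]$, with $X$ infinite. Then $A_j=M[X_j]$ for a span $X_0\subseteq X_1,X_2$ of
Boolean algebras.

Every finite nontrivial Boolean algebra embeds into $X$. So, for any nontrivial
Boolean algebra $Y$, all finitely generated subalgebras of $M[Y]$ embed into $B$, and
therefore $M[Y]\in V$. Boolean algebras have $SUPAP$; this is the algebraic form of
Craig's theorem for propositional logic. Let $Y$ be a superamalgam of
$X_0\subseteq X_1,X_2$, and let $f,g$ be the induced embeddings of $A_1,A_2$ into
$M[Y]$. Write $a=(y_1,x_1)$ and $b=(y_2,x_2)$. If $f(a)\cdot g(b)=0$, then
$y_1\cap y_2=\emptyset$ and some $x_0\in X_0$ separates $x_1$ and $x_2$. But then
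$(y_1,x_0)\in A_0$ separates $a$ and $b$. So $f(a)\cdot g(b)\neq0$, and $(*)$ holds.
\end{proof}

\end{document}
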